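# Double Centralizers for Brauer Algebras on Tensor Superspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the degrees in which the periplectic, general linear, and orthosymplectic supergroups generate the centralizer of the corresponding Brauer algebra on tensor space. The answer is complete apart from six supergroups of small rank. We also answer a question of Ahmed, Grantcharov, and Guay about the periplectic $q$-Schur superalgebra.

## 1. Introduction

### 1.1. Overview

We work over an algebraically closed field $\Bbbk$ of characteristic zero. Let $G$ be one of the supergroups $P(n)$, $GL(m|n)$, $OSp(m|2n)$, with natural module $V$. Its tensor spaces are $T=V^{\otimes r}$ or, for $GL(m|n)$, $T=V^{\otimes r}\otimes (V^*)^{\otimes s}$. They carry a commuting action of the periplectic Brauer algebra [Mo, KT], the walled Brauer algebra, and the Brauer algebra [BLR], respectively.

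Schur–Weyl duality has two halves. The first says that the diagram algebra surjects onto $\operatorname{End}_G(T)$, and it is known in every degree [BS, LZ, DLZ]. The second says that $G$ generates the centralizer of the diagram algebra. When it holds, we say that $T$ has the *double centralizer property*.

If $T$ is semisimple, the second half follows from the first. This covers $GL(m|n)$ with $s=0$ [BR, Se], and it is how Riesen obtains the property for $m-n\ge r+s$ [Ri, Theorem 4.3]. Usually $T$ is not semisimple. The closest results in that setting are those of [EHS, ES], which show for $GL(m|n)$ and $P(n)$ that subquotients of tensor spaces form highest weight categories when the rank is large compared with the degree. Ahmed, Grantcharov, and Guay pose the second half as an open question for their quantization of $\mathfrak p(n)$ [AGG]. In this paper we show that it fails in all three families, and we find the exact boundary.

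### 1.2. Main Results

In type $P$ the answer is as follows.

**Theorem A.** *Let $G=P(n)$ with $n\ge2$. Then $V^{\otimes r}$ has the double centralizer property if and only if $r<n$.*

The periplectic $q$-Schur superalgebra $S_q(\mathfrak p_n,r)$ is the centralizer of the periplectic $q$-Brauer algebra on the $r$th tensor power, over $\mathbb C(q)$. The next theorem answers the question in [AGG].

**Theorem B.** *For $n\ge 2$, the homomorphism $U_q(\mathfrak p_n)\to S_q(\mathfrak p_n,r)$ is surjective if and only if $r<n$.*

For mixed tensors the boundary is not linear in $(r,s)$.

**Theorem C.** *Let $G=GL(m|n)$ with $m,n\ge1$ and $m+n\ge4$. Then $V^{\otimes r}\otimes(V^*)^{\otimes s}$ has the double centralizer property if and only if there are no integers $1\le i\le m$ and $1\le j\le n$ with*
$$ij\le r\qquad\text{and}\qquad (m+1-i)(n+1-j)\le s. \tag{1.1}$$

For example, the property holds when $r+s<m+n$ and fails for $(r,s)=(m,n)$. For $r=1$ it holds exactly when $s<mn$.

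**Theorem D.** *Let $G=OSp(m|2n)$ with $m\ge2$, $n\ge1$, and $m+2n\ge6$. Then $V^{\otimes r}$ has the double centralizer property if and only if $r<m+2n$.*

Tensor spaces are semisimple for $GL(m|n)$ with $mn=0$, and for $OSp(m|2n)$ with $m\le1$ or $n=0$, so there the property always holds. This leaves
$$P(1),\quad GL(1|1),\quad GL(2|1),\quad GL(1|2),\quad OSp(2|2),\quad OSp(3|2).$$
For these six we prove that the conditions above are sufficient, and that the property fails in the minimal degrees which violate them. We do not classify their larger degrees.

In type $P$, the proof of sufficiency uses the Howe duality of Davidson, Kujawa, and Muth [DKM]. They show that the diagrammatic operators on a Fock space $\operatorname{Sym}(Y\otimes V)$ form a second Lie superalgebra of type $P$. Exchanging occupied and unoccupied odd variables then reverses the roles of the two superalgebras, which gives a double centralizer theorem without semisimplicity. That theorem involves all degrees at once, so our problem is to extend an operator from one degree to the whole Fock space. Their exchange shows that, for $r<n$, the relevant summands are injective modules for the second superalgebra. This supplies the extension.

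For the other two families we again pass to a Fock space and its invariant quadrics, but replace injectivity by a depth estimate. Along the way we show that traceless tensors are generated by extreme weight vectors in the stated ranges. A statement of this kind appears as an assumption in Candu's work on spin chains [Ca].

### 1.3. Further Questions

It would be interesting to describe, as a bimodule, the quotient of the centralizer by the image of $G$ beyond the boundary. This would also complete the classification for the six small supergroups. In positive characteristic both our decomposition by Schur functors and our use of typical modules would need replacing.

## 2. Tensor Spaces

### 2.1. Preliminaries

We consider three cases.

* **(P)** $\mathfrak g=\mathfrak p(n)$ and $G_0=GL(n)$. The space $V$ has even basis vectors $v_1,\dots,v_n$, odd basis vectors $v_{-1},\dots,v_{-n}$, and the odd form $(v_i,v_j)=\delta_{i,-j}$.
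* **(A)** $\mathfrak g=\mathfrak{gl}(m|n)$ and $G_0=GL(m)\times GL(n)$. The space $V$ has a homogeneous basis $v_1,\dots,v_{m+n}$.
* **(O)** $\mathfrak g=\mathfrak{osp}(m|2n)$ and $G_0=O(m)\times Sp(2n)$. The space $V$ has a homogeneous basis $v_{\pm i}$, $1\le i\le\lfloor m/2\rfloor+n$, together with $v_0$ if $m$ is odd. Its even supersymmetric form pairs $v_i$ with $v_{-i}$.

A $G$-module is a superspace with compatible actions of $\mathfrak g$ and $G_0$. For $i>0$, the vector $v_{\pm i}$ has weight $\pm\varepsilon_i$ for the diagonal Cartan subalgebra $\mathfrak h$. The *norm* of a weight $\sum\nu_i\varepsilon_i$ is $\sum|\nu_i|$.

We identify a partition $\lambda$ with its set of boxes $(i,j)$, where $i$ is the row. It has $\ell(\lambda)$ rows and Schur functor $\mathbb S_\lambda$. Symmetric and exterior algebras are taken in the graded sense. We use Schur–Sergeev duality [BR, Se] in the following form. If $W$ has dimension $p|q$, then $U(\mathfrak{gl}(W))$ surjects onto
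$$\operatorname{End}_{\Sigma_r}(W^{\otimes r})=\bigoplus_{\lambda\vdash r}\operatorname{End}_\Bbbk(\mathbb S_\lambda W),$$
and $\mathbb S_\lambda W\ne0$ if and only if $(p+1,q+1)\notin\lambda$.

### 2.2. Traceless Tensors

The group $\Sigma=\Sigma_r$, or $\Sigma_r\times\Sigma_s$ in case (A), acts on $T$ by graded place permutations. Let $\omega$ be the canonical invariant in $V\otimes V$, or in $V\otimes V^*$ in case (A). Let $e\in\operatorname{End}_\Bbbk(T)$ contract two factors and insert $\omega$ in their place. We use the last two factors in cases (P) and (O), and factors $r,r+1$ in case (A). Write $T^\flat$ for the tensor space with these factors omitted. If there are no such factors, set $e=0$.

The image of the diagram algebra is generated by $\Sigma$ and $e$. These operators are even, so its centralizer $C(T)$ involves no signs. Let $S(T)\subseteq C(T)$ be the subalgebra generated by $\mathfrak g$ and $G_0$. In cases (P) and (A) it is the image of $U(\mathfrak g)$. The double centralizer property is the equality $S(T)=C(T)$.

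Set
$$J=\sum_{\sigma\in\Sigma}\sigma(\operatorname{im}e),\qquad \Delta=\bigcap_{\sigma\in\Sigma}\sigma(\ker e),\qquad\nabla=T/J.$$
Thus $\Delta$ is the space of traceless tensors. A *shape* of $T$ is a partition $\lambda$ of $r$ or, in case (A), a pair $\lambda=(\lambda^+,\lambda^-)$ of partitions of $r$ and $s$. Write $|\lambda|$ for its total number of boxes, and $M_\lambda$ for the corresponding multiplicity space of a $\Sigma$-module $M$. Then $T_\lambda$ is $\mathbb S_\lambda V$ or $\mathbb S_{\lambda^+}V\otimes\mathbb S_{\lambda^-}V^*$.

A $\Sigma$-linear operator which kills $J$ and has image in $\Delta$ commutes with $e$. Hence $C(T)$ contains
$$I(T)=\bigoplus_\lambda I_\lambda,\qquad I_\lambda=\operatorname{Hom}_\Bbbk(\nabla_\lambda,\Delta_\lambda)\subseteq\operatorname{End}_\Bbbk(T_\lambda).$$

Call a weight of $T$ *extreme* if its norm is at least the number of tensor factors minus one. Such a weight does not occur in $T^\flat$. So it does not occur in $J$, and its weight space lies in $\Delta$. Consequently, a $\Sigma$-linear map between extreme weight spaces, extended by zero, belongs to $I(T)$. Note also that all projections onto weight spaces lie in the image of $U(\mathfrak h)$.

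### 2.3. Criteria for the Double Centralizer Property

**Lemma 2.3.1.** *Suppose $I(T)\subseteq S(T)$, and either $e=0$ or $S(T^\flat)=C(T^\flat)$. Then $S(T)=C(T)$.*

*Proof.* If $e=0$, then $I(T)=C(T)$. Otherwise, inserting $\omega$ identifies $T^\flat$ with $\operatorname{im}e$, compatibly with $G$. The diagram operators on $T^\flat$ are restrictions of diagram operators on $T$. So each $\varphi\in C(T)$ restricts to an element of $C(T^\flat)$, and after subtracting an element of $S(T)$ we may assume this restriction is zero. Then $e\varphi=\varphi e=0$. Since $\varphi$ commutes with $\Sigma$, it lies in $I(T)$. ∎

**Lemma 2.3.2.** *Let $Z$ be a sum of extreme weight spaces of $T_\lambda$. Regard $\operatorname{End}_\Bbbk(Z)$ as a subspace of $I_\lambda$ by extending by zero. Suppose that*

1. *$\operatorname{End}_\Bbbk(Z)\subseteq S(T)$;*
2. *$Z$ generates the $G$-module $\Delta_\lambda$;*
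3. *every nonzero submodule of $\nabla_\lambda$ has a weight in common with $Z$.*

*Then $I_\lambda\subseteq S(T)$.*

*Proof.* Write $S=S(T)$ and $I_\lambda=\Delta_\lambda\otimes\nabla_\lambda^*$. By (1), $S$ contains $SZ\otimes Z^*S$. By (2), $SZ=\Delta_\lambda$. The annihilator of $Z^*S$ is a submodule of $\nabla_\lambda$ having no weight in common with $Z$, so it is zero by (3). ∎

**Lemma 2.3.3.** *If $S(T)=C(T)$, then every submodule $X\subseteq T_\lambda$ is contained in $J_\lambda$ or contains $\Delta_\lambda$.*

*Proof.* The subspace $X$ is stable under $I_\lambda$, and $I_\lambda x=\Delta_\lambda$ whenever $x\notin J_\lambda$. ∎

## 3. The Periplectic Supergroup

### 3.1. Howe Duality

In this section $\mathfrak g=\mathfrak p(n)$. Let $Y$ be purely even with basis $y_1,\dots,y_d$, and let $\mathcal F=\operatorname{Sym}(Y\otimes V)$. Write $z_{i,a}=y_i\otimes v_a$ for its variables and $\partial_{i,a}$ for the corresponding derivatives. Let $\mathfrak d_+$, $\mathfrak d_0$, $\mathfrak d_-$ be spanned, respectively, by the operators
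$$\sum_a(-1)^{|v_a|}z_{i,a}z_{j,-a},\qquad \sum_a z_{i,a}\partial_{j,a}-n\delta_{i,j},\qquad \sum_a\partial_{i,a}\partial_{j,-a}.$$
Their sum $\mathfrak d$ is a Lie superalgebra isomorphic to $\mathfrak p(d)$ which supercommutes with $\mathfrak g$. The following is contained in [DKM, Theorems 6.3.1, 6.4.1, and 7.8.1].

**Theorem 3.1.1** (Davidson–Kujawa–Muth).

1. *Every $\mathfrak d$-homomorphism between two $\mathfrak h$-weight spaces of $\mathcal F$ is given by an element of $U(\mathfrak g)$.*
2. *Realize $\mathfrak d$ inside $\mathfrak{gl}(W)$, where $W=\Bbbk^{d|d}$ is its natural module. There is an isomorphism of $\mathfrak d\times\mathfrak{gl}(n)$-modules, of parity $dn$,*
$$\mathcal F\cong\operatorname{Sym}(W\otimes\Bbbk^n)\otimes{\det}^{-d}.$$

The degree $r$ part of $\mathcal F$ is $(Y^{\otimes r}\otimes V^{\otimes r})^{\Sigma_r}$. On the factors $V$, the operators in $\mathfrak d_+$ insert $\omega$ and those in $\mathfrak d_-$ contract. Therefore
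$$\mathcal F=\bigoplus_\kappa\mathbb S_\kappa Y\otimes T_\kappa,\qquad \mathcal F/\mathfrak d_+\mathcal F=\bigoplus_\kappa\mathbb S_\kappa Y\otimes\nabla_\kappa,\qquad \mathcal F^{\mathfrak d_-}=\bigoplus_\kappa\mathbb S_\kappa Y\otimes\Delta_\kappa. \tag{3.1}$$

Let $\mathcal F[\nu]$ be the $\mathfrak{gl}(n)$-isotypic component of highest weight $\nu$. Let $\mathcal C$ be the category of finite-dimensional $\mathfrak d$-modules which are semisimple over $\mathfrak d_0$.

**Lemma 3.1.2.** *If $d\le n$ and $\nu_d\ge0$, then $\mathcal F[\nu]$ is injective in $\mathcal C$ and free over $\Lambda(\mathfrak d_+)$, the ordinary exterior algebra $U(\mathfrak d_+)$.*

*Proof.* By Theorem 3.1.1(2), a nonzero $\mathcal F[\nu]$ is a finite sum of copies of $\mathbb S_\alpha W$, where $\alpha=\nu+(d^n)$. As $\alpha_d\ge d$, this simple $\mathfrak{gl}(W)$-module is typical: the pairings of its $\rho$-shifted highest weight with the positive odd roots are the hook lengths in $\alpha$ of the boxes of $(d^d)$.

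Typical simple modules are projective among finite-dimensional modules which are semisimple over the even part [Ka]. Hence $\mathbb S_\alpha W$ and its dual are summands of modules induced from semisimple $\mathfrak{gl}(W)_{\bar0}$-modules. By the PBW theorem, such an induced module has a $\mathfrak d$-filtration with quotients $U(\mathfrak d)\otimes_{U(\mathfrak d_0)}N$, with $N$ semisimple. These are projective in $\mathcal C$ and free over $\Lambda(\mathfrak d_+)$. Thus $\mathbb S_\alpha W$ is projective and injective in $\mathcal C$. It is free over $\Lambda(\mathfrak d_+)$ because that algebra is local. ∎

### 3.2. Extending Operators

**Proposition 3.2.1.** *Let $\lambda$ be a nonempty partition with $\lambda_1+\ell(\lambda)\le n$. Every $\varphi\in I_\lambda$ agrees on $T_\lambda$ with an element of $U(\mathfrak g)$.*

*Proof.* We may assume $\varphi$ is homogeneous. Put $r=|\lambda|$ and $d=\ell(\lambda)$. As a $\mathfrak{gl}(n)$-module,
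$$T_\lambda\cong\bigoplus_{\kappa\subseteq\lambda}\mathbb S_{\lambda/\kappa}(\Bbbk^n)\otimes\mathbb S_{\kappa^t}(\Bbbk^n)^*.$$
A highest weight in a summand is the highest weight of the second factor plus a weight of the first. It therefore has at most $\ell(\kappa^t)\le\lambda_1$ negative entries. Since $d\le n-\lambda_1$, every highest weight $\nu$ in $T_\lambda$ has $\nu_d\ge0$.

Let $M$ be the sum of the $\mathcal F[\nu]$ for these $\nu$. It is a $\mathfrak d$-summand of $\mathcal F$ containing $\mathbb S_\lambda Y\otimes T_\lambda$. By Lemma 3.1.2 it is injective in $\mathcal C$ and free over $\Lambda(\mathfrak d_+)$.

Let $M_{\le j}$ be the $\Lambda(\mathfrak d_+)$-span of the elements of $M$ of polynomial degree at most $j$. It is a $\mathfrak d$-submodule by the PBW theorem. Since $M$ has a homogeneous basis over $\Lambda(\mathfrak d_+)$, the quotient $M_{\le r}/M_{\le r-1}$ is free on its lowest component, which $\mathfrak d_-$ kills. That is,
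$$M_{\le r}/M_{\le r-1}\cong U(\mathfrak d)\otimes_{U(\mathfrak d_0\oplus\mathfrak d_-)}(M/\mathfrak d_+M)_r .$$

Using (3.1), define a $\mathfrak d_0$-linear map $(M/\mathfrak d_+M)_r\to M^{\mathfrak d_-}$ to be $1\otimes\varphi$ on $\mathbb S_\lambda Y\otimes\nabla_\lambda$ and zero on the other isotypic components. Frobenius reciprocity gives a $\mathfrak d$-homomorphism $M_{\le r}\to M$. By injectivity it extends to an endomorphism $f$ of $M$, and $f$ restricts to $1\otimes\varphi$ on $\mathbb S_\lambda Y\otimes T_\lambda$.

Extended by zero to $\mathcal F$, the map $f$ is a finite sum of $\mathfrak d$-homomorphisms between weight spaces. Apply Theorem 3.1.1(1) to each, and use $U(\mathfrak h)$ to separate the finitely many weights of $M$. This gives an element of $U(\mathfrak g)$ which acts on $M$ as $f$. ∎

### 3.3. The Double Centralizer Theorem

**Theorem 3.3.1.** *For $P(n)$, the space $V^{\otimes r}$ has the double centralizer property if $r<n$. It does not if $r\ge n\ge2$, or if $r=n=1$.*

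*Proof.* Suppose $r<n$. The case $r=0$ is trivial. By Lemma 2.3.1 and induction, it suffices to show $I_\lambda\subseteq S(T)$ for each $\lambda\vdash r$, where $r\geq1$.

We apply Lemma 2.3.2 to $Z=\mathbb S_\lambda V_{\bar0}$, which is nonzero. The subspace $V_{\bar0}^{\otimes r}$ is a sum of extreme weight spaces, so classical Schur–Weyl duality gives condition (1). Since $\lambda_1+\ell(\lambda)\le r+1\le n$, Proposition 3.2.1 shows that $U(\mathfrak g)$ can carry any vector of $T_\lambda\setminus J_\lambda$ to any vector of $\Delta_\lambda$. This gives (2) and (3).

Now suppose $r\ge n\ge2$. The algebra $\Lambda(V)$ is exterior in $v_1,\dots,v_n$ and polynomial in $v_{-1},\dots,v_{-n}$. In it, $\omega$ is a nonzero multiple of $\sum_iv_iv_{-i}$. Multiplication by $\omega$ is therefore the Koszul differential of the regular sequence $v_{-1},\dots,v_{-n}$, and its cohomology is spanned by $v_1\cdots v_n$. Its kernel in degree $n$ is the submodule
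$$D=\Bbbk\, v_1\cdots v_n\oplus\omega\Lambda^{n-2}V\subseteq V^{\otimes n}.$$

Put $X=V^{\otimes(r-n)}\otimes D\subseteq T$, and consider the extreme weights
$$\nu=(r-n+1,1,\dots,1),\qquad\nu'=\nu-2\varepsilon_n.$$
The weight $\nu$ occurs in $X$. The weight $\nu'$ does not. Indeed, the second summand of $D$ contributes no extreme weights, while $\nu'-(1^n)$ has norm $r-n+2$ and so is not a weight of $V^{\otimes(r-n)}$.

Replacing $v_n$ by $v_{-n}$ is a $\Sigma_r$-isomorphism from the $\nu$-weight space of $T$ to the $\nu'$-weight space. Extended by zero, it is an element of $C(T)$ which does not preserve $X$. Hence $S(T)\ne C(T)$.

Finally, if $r=n=1$, then $C(T)=\operatorname{End}_\Bbbk(V)$ while $V$ is reducible. ∎

This proves Theorem A.

### 3.4. The Quantum Case

Take $\Bbbk=\mathbb C$. Let $V_q=\mathbb C(q)\otimes V$ and let $\mathcal O$ be the localization of $\mathbb C[q]$ at $q=1$. We need only the following features of the construction in [AGG].

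* The periplectic $q$-Brauer algebra acts on $V_q^{\otimes r}$ and commutes with $U_q(\mathfrak p_n)$. It is generated by Hecke generators $\mathsf t_i$ and elements $\mathsf c_i$. Each $\mathsf c_i$ acts in positions $i,i+1$ by a rank one operator whose image has weight zero.
* These generators preserve $\mathcal O\otimes V^{\otimes r}$. At $q=1$ they specialize, up to sign, to the simple transpositions and to conjugates of $e$.
* The algebra $U_q(\mathfrak p_n)$ is generated by Cartan elements, whose joint eigenspaces are the weight spaces, and by elements of nonzero weight. It contains elements which preserve $\mathcal O\otimes V^{\otimes r}$ and specialize to a basis of $\mathfrak p(n)$.

The natural module in [AGG] is the parity shift of ours. This twists the action of $\Sigma_r$ by the sign character and changes neither $S(T)$ nor $C(T)$.

*Proof of Theorem B.* Let $S'_q$ be the image of $U_q(\mathfrak p_n)$. Ranks of matrices over $\mathcal O$ cannot increase on specialization, so
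$$\dim S(T)\le\dim S'_q\le\dim S_q(\mathfrak p_n,r)\le\dim C(T).$$
For $r<n$ the outer terms agree by Theorem 3.3.1.

Suppose $r\ge n$. Let $\Lambda_q^k\subseteq V_q^{\otimes k}$ be the image of the Hecke idempotent which specializes to the antisymmetrizer. It is a submodule with the character of $\Lambda^kV$. The image of $\mathsf c_1$ in $V_q^{\otimes2}$ is a trivial submodule, spanned by a lift $\omega_q$ of $\omega$.

Tensoring with $\omega_q$ and antisymmetrizing gives a homomorphism $\Lambda_q^n\to\Lambda_q^{n+2}$. Let $D_q$ be its kernel. By specialization, every weight of $D_q$ is a weight of $D$. Moreover $(1^n)$ is a weight of $D_q$, because it is not a weight of $\Lambda^{n+2}V$. So the submodule $V_q^{\otimes(r-n)}\otimes D_q$ has the weight $\nu$ but not the weight $\nu'$.

The $\mathsf c_i$ kill the $\nu$- and $\nu'$-weight spaces of $V_q^{\otimes r}$. These two modules for the generic Hecke algebra have isomorphic specializations, so they are isomorphic by Tits' deformation theorem. An isomorphism between them, extended by zero, lies in $S_q(\mathfrak p_n,r)$ but not in $S'_q$. ∎

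## 4. Fock Spaces in the General Linear and Orthosymplectic Cases

### 4.1. Admissible Shapes

In this section we are in case (A) or (O), with any $m,n\ge0$. In case (O) with $m$ odd, call $(\frac{m+1}2,n+1)$ the *central box*. Put $\epsilon(\lambda)=1$ if $\lambda$ contains a central box, and $\epsilon(\lambda)=0$ in every other situation.

**Definition 4.1.1.** A shape $\lambda$ is *admissible* for $V$ if the following holds.

* **(A)** No boxes $(i,j)\in\lambda^+$ and $(i',j')\in\lambda^-$ satisfy $i+i'\ge m+1$ and $j+j'\ge n+1$.
* **(O)** If boxes $(i,j),(i',j')\in\lambda$, possibly equal, satisfy $i+i'\ge m+1$ and $j+j'\ge2n+2$, then both are the central box.

Subshapes of admissible shapes are admissible. Call $\lambda$ *terminal* in case (A) if one component is empty. Call it terminal in case (O) if it is empty, or if $\lambda=(1)$ and $(m,n)=(1,0)$.

We will use four moves. Each removes a nonempty row or column, with $a$ boxes say, and leaves a shape $\bar\lambda$. Each also selects a basis vector $v$ and a smaller natural module $V'$. The numbers $L$ and $D$ in the table will be the length of a complex and the depth of its terms.

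| Move | Case | Part removed | $v$ | $\dim V'$ | $L$ | $D$ |
|---|---|---|---|---|---|---|
| 1 | (A) | first row of $\lambda^+$ | even, in $V$ | $(m-1)\mid n$ | $\ell(\lambda^-)$ | $m$ |
| 2 | (A) | first column of $\lambda^-$ | odd, in $V^*$ | $m\mid (n-1)$ | $\lambda_1^+$ | $n$ |
| 3 | (O) | first row | even $v_i$, $i>0$ | $(m-2)\mid 2n$ | $\ell(\lambda)-1$ | $m-1$ |
| 4 | (O) | first column | odd $v_i$, $i>0$ | $m\mid (2n-2)$ | $\lambda_1-1$ | $2n$ |

Let $\bar v$ be the basis vector paired with $v$. The space $V'$ is spanned by the basis vectors of $V$ other than $v$ and $\bar v$, and primes denote objects built from $V'$. Let $H\in\mathfrak h$ act by $1$ on $v$, by $-1$ on $\bar v$, and by $0$ on $V'$. A superscript $[a]$ denotes the $a$-eigenspace of $H$.

**Lemma 4.1.2.** *If $\lambda$ is admissible and not terminal, then some move has $L<D$. For this move $\bar\lambda$ is admissible for $V'$, and $\epsilon'(\bar\lambda)=\epsilon(\lambda)$.*

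*Proof.* In case (A), if neither move works, then the boxes $(1,\lambda_1^+)$ and $(\ell(\lambda^-),1)$ violate admissibility. In case (O), if neither move works, then $\ell(\lambda)\ge m$ and $\lambda_1\ge2n+1$. So $(\ell(\lambda),1)$ and $(1,\lambda_1)$ are both central, and $\lambda$ is terminal.

The inequality $L<D$ ensures that $v$ exists. Shifting the boxes of $\bar\lambda$ back to their positions in $\lambda$ turns the inequalities and the central box for $V'$ into those for $V$. This gives the remaining claims. ∎

**Lemma 4.1.3.** *For any shape $\lambda$ and any move, the eigenvalues of $H$ on $T_\lambda$ are at most $a$, and $\nabla_\lambda^{[a]}\cong\nabla'_{\bar\lambda}$ as $G'$-modules.*

*Proof.* The span of the monomials with exactly $b$ factors $v$ is induced from a Young subgroup. Its factor $\Sigma_b$ acts trivially if $v$ is even and by the sign if $v$ is odd. By Pieri's rule, this span has no $\lambda$-component if $b>a$. This proves the first claim.

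The monomials of $H$-weight $a$ with exactly $a$ factors $v$ contain no $\bar v$. So the map $\pi$ which sets $\bar v$ to zero identifies $T_\lambda^{[a]}$ with $\operatorname{Ind}(v^{\otimes a}\otimes T')_\lambda$. By Pieri's rule again, this is $T'_{\bar\lambda}$. Since $\pi(\omega)=\omega'$, we have $\pi(J^{[a]})=\operatorname{Ind}(v^{\otimes a}\otimes J')$. Thus $J_\lambda^{[a]}$ is identified with $J'_{\bar\lambda}$. ∎

### 4.2. Koszul Complexes

In case (O), for a superspace $E$, put
$$\mathcal F(E)=\operatorname{Sym}(V\otimes E),\qquad Q(E)=\operatorname{Sym}^2E.$$
In case (A), for a pair $E=(E^+,E^-)$, put
$$\mathcal F(E)=\operatorname{Sym}(V\otimes E^+\oplus V^*\otimes E^-),\qquad Q(E)=E^+\otimes E^-.$$
Tensoring with $\omega$ maps $Q(E)$ to a space of invariant quadrics in $\mathcal F(E)$. This is the analogue of $\mathfrak d_+$. The Koszul complex of these quadrics is a polynomial functor of $E$, so
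$$K(E)=\Lambda(Q(E))\otimes\mathcal F(E)=\bigoplus_\lambda K_\lambda\otimes\mathbb S_\lambda E.$$
Here $K_\lambda$ is a finite complex of $G$-modules independent of $E$, and $H_0(K_\lambda)=\nabla_\lambda$ as in (3.1). For classical groups these are the Littlewood complexes of [SSW].

We will use the following consequence of the acyclicity lemma [PS, Lemme 1.8] and the depth lemma.

**Lemma 4.2.1.** *Let $0\to N_L\to\dots\to N_0$ be a complex of finitely generated graded modules over a polynomial ring, each of depth at least $D>L$. If its homology in positive degrees has finite length, then that homology vanishes and $H_0(N)$ has positive depth.*

A *polarization* in case (A) is an element $h\in\mathfrak h$ acting by $\pm1$ on the summands of a decomposition $V=V^+\oplus V^-$. In case (O) there is one polarization. It acts by $\pm1$ on $V^\pm=\operatorname{span}\{v_{\pm i}: i>0\}$ and kills $v_0$.

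**Theorem 4.2.2.** *Let $\lambda$ be admissible.*

1. *$H_i(K_\lambda)=0$ for $i>0$.*
2. *There is a polarization $h$, depending only on $\lambda$ and $\dim V$, which has the eigenvalue $|\lambda|-\epsilon(\lambda)$ on every nonzero submodule of $\nabla_\lambda$.*

*Proof.* If $\lambda$ is terminal, then $K_\lambda$ is concentrated in degree zero and (2) is immediate. In case (A) one takes $V^+=V$ or $V^-=V$.

Otherwise choose a move as in Lemma 4.1.2 and argue by induction on $|\lambda|$, for all $V$ at once. Statement (1) then holds for all subshapes of $\bar\lambda$, both for $V$ and for $V'$.

*Step 1: a short complex.* Take $E$ purely even and of large dimension. Form $\widehat E$ by adjoining a basis vector $t$ with the parity of $v$. In move 1 we adjoin it to $E^+$, and in move 2 to $E^-$. Decomposing by degree in $t$ gives
$$Q(\widehat E)=Q(E)\oplus Q_1\oplus Q_2.$$
Here $Q_2=\Bbbk t^2$ in move 3, and $Q_2=0$ otherwise.

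Let $R=\operatorname{Sym}(V\otimes t)/(Q_2)$, with $V^*$ in place of $V$ in move 2. The quadric in move 3 is a nonzerodivisor, since it is nonzero modulo the odd variables. So in every move $R$ is a finite module of depth $D$ over the polynomial ring on its even variables. Its closed points form a vector space or, in move 3, a quadric cone. The nonzero points form a single $G_0$-orbit.

Write $[\,\cdot\,]_{\bar\lambda}$ for the multiplicity space of $\mathbb S_{\bar\lambda}E$, and put $N=[K(\widehat E)]_{\bar\lambda}$. By the branching rule, $K_\lambda$ is a direct summand of the part of $N$ of degree $a$ in $t$. There are quasi-isomorphisms
$$N\longrightarrow N^{(1)}=[\Lambda(Q_1)\otimes R\otimes K(E)]_{\bar\lambda}\longrightarrow N^{(2)}=[\Lambda(Q_1)\otimes R\otimes H_0(K(E))]_{\bar\lambda}.$$
The first uses the regularity of $Q_2$. The second uses the inductive hypothesis for $V$, since only the $K_\kappa$ with $\kappa\subseteq\bar\lambda$ contribute.

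Both $N^{(1)}$ and $N^{(2)}$ are bounded complexes of finitely generated free $R$-modules. As a functor of $E$, the space $\Lambda^i(Q_1)$ is $\Lambda^iE^-$, $\operatorname{Sym}^iE^+$, $\Lambda^iE$, or $\operatorname{Sym}^iE$ in moves 1 to 4, respectively. Hence $N_i^{(2)}=0$ for $i>L$.

*Step 2: exactness.* Let $\mathfrak m\subset R$ be the ideal of the point where $x=v\otimes t$ equals $1$ and all other variables vanish. Modulo $\mathfrak m$, the quadrics in $Q_1$ become the variables $\bar v\otimes E$. Modulo those variables, the quadrics in $Q(E)$ become the quadrics for $V'$. Therefore $N^{(1)}\otimes_RR/\mathfrak m$ is quasi-isomorphic to
$$[\operatorname{Sym}(v\otimes E)\otimes K'(E)]_{\bar\lambda}.$$
In case (A), each of $v$ and $\bar v$ is tensored here with the appropriate one of $E^\pm$. By the inductive hypothesis for $V'$, this complex has no homology in positive degrees.

By Nakayama's lemma, $N^{(1)}_{\mathfrak m}$ has no homology in positive degrees and its zeroth homology is free over $R_{\mathfrak m}$. The same holds at all nonzero points by $G_0$-equivariance. So the homology of $N^{(2)}$ in positive degrees has finite length, and Lemma 4.2.1 applies. This proves (1). It also shows that $M=H_0(N)$ has no nonzero element supported at the origin.

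*Step 3: evaluation at a point.* Let $X$ be a nonzero submodule of $\nabla_\lambda\subseteq M$. By Step 2 and $G_0$-stability, its image in the free module $M_{\mathfrak m}$ is nonzero. By Krull's intersection theorem there is a largest $k$ such that this image lies in $\mathfrak m^kM_{\mathfrak m}$. We claim that $k=0$.

The associated graded ring of $R_{\mathfrak m}$ is the polynomial superalgebra on $x-1$ and the variables $w\otimes t$. Here $w\ne v$ runs over the basis vectors, with $\bar v$ omitted in move 3. The algebra $\mathfrak g$ acts on $R_{\mathfrak m}$ by derivations, and these induce derivations of degree $-1$ of the associated graded ring. The element $H$ induces the derivative in $x-1$. The root vector which takes $w$ to $v$ induces a nonzero multiple of the derivative in $w\otimes t$.

Suppose $k>0$, and expand an element of $X$ of order exactly $k$ in a basis of $M_{\mathfrak m}$. Some partial derivative of its leading term is nonzero. By the Leibniz rule, the corresponding element of $\mathfrak g$ produces an element of $X$ of order $k-1$. This contradiction proves the claim.

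*Step 4: the induction.* The degree $a$ part of $M$ is a quotient of $R_a\otimes T_{\bar\lambda}$. Passing to $M/\mathfrak mM$ kills every monomial of $R_a$ except $x^a$, and sets $\bar v$ to zero in the second factor. It therefore kills all $H$-eigenvectors of eigenvalue less than $a$.

By Step 3 and Lemma 4.1.3, $X^{[a]}$ is a nonzero $G'$-submodule of $\nabla'_{\bar\lambda}$. By induction, a polarization $h'$ of $V'$ which is independent of $X$ has the eigenvalue $|\bar\lambda|-\epsilon(\lambda)$ on it. Then $h=H+h'$ is a polarization of $V$ satisfying (2). ∎

### 4.3. A Sufficient Condition

**Theorem 4.3.1.** *If every shape of $T$ is admissible, then $S(T)=C(T)$.*

*Proof.* The hypothesis passes to $T^\flat$. By Lemma 2.3.1 and induction, it suffices to prove $I_\lambda\subseteq S(T)$ for each shape $\lambda$. Take $h$ from Theorem 4.2.2, and let $Z\subseteq T_\lambda$ be its eigenspace for $|\lambda|-\epsilon(\lambda)$. We check the conditions of Lemma 2.3.2.

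Condition (3) is Theorem 4.2.2(2). Transposition exchanges contraction with insertion, so $\Delta_\lambda^*$ is the module $\nabla_\lambda$ built from $V^*$. Apply Theorem 4.2.2 to $V^*$, for which the corresponding polarization is $-h$. It shows that every nonzero submodule of $\Delta_\lambda^*$ pairs nontrivially with $Z$. This gives (2).

For (1), suppose first that $\epsilon(\lambda)=0$. The $|\lambda|$-eigenspace of $h$ on $T$ is $(V^+)^{\otimes r}$ in case (O), and $(V^+)^{\otimes r}\otimes((V^-)^*)^{\otimes s}$ in case (A). Apply Schur–Sergeev duality to the subalgebra $\mathfrak{gl}(V^+)$, respectively $\mathfrak{gl}(V^+)\oplus\mathfrak{gl}(V^-)$, of $\mathfrak g$. It shows that every $\Sigma$-endomorphism of this eigenspace, extended by zero, lies in $S(T)$. Thus $I_\lambda\subseteq S(T)$ whenever $\epsilon(\lambda)=0$.

Now suppose $\epsilon(\lambda)=1$. By admissibility the central box is removable. Let $\lambda^\circ$ be the result of removing it. The $(r-1)$-eigenspace of $h$ on $T$ is
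$$\operatorname{Ind}_{\Sigma_{r-1}}^{\Sigma_r}\big((V^+)^{\otimes(r-1)}\otimes v_0\big).$$
Since $\mathbb S_\kappa V^+=0$ whenever $\kappa$ contains the central box, we have $Z\cong\mathbb S_{\lambda^\circ}V^+$.

Given $f\in\operatorname{End}_\Bbbk(Z)$, Schur–Sergeev duality provides $u\in S(T)$ which acts as $f$ on every copy of $\mathbb S_{\lambda^\circ}V^+$ in this eigenspace, and as zero on its other isotypic components and on the other eigenspaces. Then $u\in I(T)$, and its $\lambda$-component is $f$. Its other components lie in spaces $I_\kappa$ with $\kappa\supset\lambda^\circ$ and $\kappa\neq\lambda$. Such $\kappa$ have $\epsilon(\kappa)=0$, so those components belong to $S(T)$. Hence $f\in S(T)$. ∎

## 5. The General Linear Supergroup

### 5.1. An Obstruction from $\mathfrak{gl}(1|1)$

In this section we are in case (A) with $m,n\ge1$.

**Lemma 5.1.1.** *Let $1\le i\le m$ and $1\le j\le n$. Suppose $T$ has a shape $\lambda$ such that $(i,j)$ is a removable box of $\lambda^+$ and $(m+1-i,n+1-j)$ is a removable box of $\lambda^-$. Then $S(T)\ne C(T)$.*

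*Proof.* Let $\kappa^\pm$ be obtained by removing these boxes. Split the basis to write $V=V^+\oplus V^0\oplus V^-$, with summands of dimensions $(i-1)|(j-1)$, $1|1$, and $(m-i)|(n-j)$. Let $h\in\mathfrak h$ act on them by $1,0,-1$, and let $\mathfrak l$ be its centralizer in $\mathfrak g$.

A Schur functor is nonzero on $V^+$ exactly when its partition omits $(i,j)$. It is nonzero on $(V^-)^*$ exactly when its partition omits $(m+1-i,n+1-j)$. So the largest eigenvalue of $h$ on $T_\lambda$ is $r+s-2$, with eigenspace
$$A\otimes V^0\otimes(V^0)^*,\qquad A=\mathbb S_{\kappa^+}V^+\otimes\mathbb S_{\kappa^-}(V^-)^*\ne0 .$$

Let $x,y$ be the basis vectors of $V^0$, and let $X$ be the submodule generated by $A\otimes x\otimes y^*$. By the PBW theorem, $X$ meets the eigenspace above in
$$U(\mathfrak l)(A\otimes x\otimes y^*)=A\otimes X^0,$$
where $X^0$ is the $\mathfrak{gl}(V^0)$-submodule generated by $x\otimes y^*$. This vector is killed by one odd root vector, and the other has square zero. Hence $y\otimes x^*\notin X^0$.

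Both $A\otimes x\otimes y^*$ and $A\otimes y\otimes x^*$ have only extreme weights. The first shows that $X\not\subseteq J_\lambda$, and the second shows that $X\not\supseteq\Delta_\lambda$. Now apply Lemma 2.3.3. ∎

### 5.2. The Double Centralizer Theorem

*Proof of Theorem C.* Suppose some shape of $T$ is not admissible. Moving the two offending boxes up and to the left, we may assume $i+i'=m+1$ and $j+j'=n+1$. Then (1.1) holds. So if (1.1) has no solution, Theorem 4.3.1 applies.

Conversely, suppose $(i,j)$ solves (1.1). If both inequalities are equalities, apply Lemma 5.1.1 to two rectangles. Nothing so far has used $m+n\ge4$.

In general, a partition of $r\ge ij$ with removable box $(i,j)$ exists unless $(i,j)=(1,1)$ and $r\ge2$. To construct it, lengthen the first row of the $i\times j$ rectangle if $i\ge2$, and otherwise its first column. The same holds for $s$.

If $(i,j)=(1,1)$ and $r\ge2$, replace $(i,j)$ by $(1,2)$ or $(2,1)$, whichever is in range. This still solves (1.1), and it differs from $(m,n)$ because $m+n\ge4$. The case $(i,j)=(m,n)$ with $s\ge2$ is symmetric. Thus Lemma 5.1.1 always applies. ∎

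## 6. The Orthosymplectic Supergroup

### 6.1. Degrees Below the Boundary

In this section we are in case (O) with $m\ge2$ and $n\ge1$.

**Lemma 6.1.1.** *Every partition $\lambda$ with $|\lambda|<m+2n$ is admissible.*

*Proof.* Suppose $(i,j)$ and $(i',j')$ violate admissibility. After exchanging them if necessary, there are two possibilities.

First suppose $i\ge i'$ and $j\ge j'$. Then $2i\ge m+1$ and $2j\ge2n+2$, and at least one inequality is strict. As $i,j\ge2$,
$$|\lambda|\ge ij\ge2i+2j-4\ge m+2n.$$

Next suppose $i>i'$ and $j<j'$. The first row and column of $\lambda$ contain at least $i+j'-1$ boxes. Row $i$ contains a further $j-1$, and column $j'$ a further $i'-1$. Hence $|\lambda|\ge i+i'+j+j'-3\ge m+2n$. ∎

### 6.2. An Obstruction from the Berezinian

Let $h$ be the polarization. Call $\lambda\vdash r$ *defective* if $\mathbb S_\lambda V^+\ne0$ and $\nabla_\lambda$ has a nonzero submodule on which $h$ does not have the eigenvalue $r$. The preimage of this submodule in $T_\lambda$ is not contained in $J_\lambda$, and it does not contain $\mathbb S_\lambda V^+\subseteq\Delta_\lambda$. By Lemma 2.3.3, the double centralizer property fails in any degree which has a defective partition.

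Put $\delta=m-2n$. A computation on $V$ and $V\otimes V$ shows that the suitably normalized quadratic Casimir element $\Omega$ acts on $V^{\otimes r}$ by the usual formula
$$r(\delta-1)+2\sum_{i<j}(s_{ij}-e_{ij}).$$
Here $s_{ij}$ is a transposition and $e_{ij}$ is the conjugate of $e$ in positions $i,j$. So $\Omega$ acts on $\nabla_\kappa$ by the scalar
$$\Omega(\kappa)=\sum_{(i,j)\in\kappa}\big(2(j-i)+\delta-1\big). \tag{6.1}$$
The number $j-i$ is the *content* of the box $(i,j)$.

The next proof uses the Koszul description of the Berezinian [Ma]. As in Theorem 3.3.1, the obstruction is the product of all odd variables in a small Fock space.

**Lemma 6.2.1.** *Let $\theta=(2n+1,1^{m-1})$. Then $\nabla_\theta$ has a one-dimensional $G$-submodule on which $\mathfrak g$ acts trivially. In particular, $\theta$ is defective.*

*Proof.* Take $E=\Bbbk^{1|1}$ in Section 4.2. Then $Q(E)$ is spanned by an even quadric $q_0$, which is a nonzerodivisor, and an odd quadric $q_1$. The latter pairs the even variables of $\mathcal F(E)$ bijectively with the odd ones. So multiplication by $q_1$ is a Koszul differential, and its cohomology is spanned by the product $\beta$ of all $m+2n$ odd variables.

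We claim that $\beta\notin(q_0,q_1)$. Suppose $\beta=q_0f+q_1g$ with $f,g$ homogeneous. Multiplying by $q_1$ gives $q_0q_1f=0$, so $q_1f=0$. Since $\deg f<\deg\beta$, it follows that $f\in(q_1)$. Then $\beta\in(q_1)$, a contradiction.

Thus $\beta$ spans a submodule of $\bigoplus_\kappa\nabla_\kappa\otimes\mathbb S_\kappa E$. The simple Lie superalgebra $\mathfrak g$ acts trivially on it. Its $\mathfrak{gl}(E)$-weight is $(2n,m)$, which occurs only for $\kappa=\theta$ and $\kappa=(2n,1^m)$. By (6.1) these have Casimir eigenvalues $0$ and $-2(m+2n)$, respectively. Hence the submodule lies in $\nabla_\theta$.

Finally, $\mathbb S_\theta V^+\ne0$ because $(\lfloor m/2\rfloor+1,n+1)\notin\theta$. ∎

### 6.3. Degrees Above the Boundary

**Proposition 6.3.1.** *If $m+2n\ge6$, then every $r\ge m+2n$ has a defective partition.*

*Proof.* There are two cases.

* If $\delta\ge1$, then $m\ge4$. Put $\sigma=1$ and $b=2n$, and take $v,V'$ from move 3.
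* If $\delta\le0$, then $n\ge2$. Put $\sigma=-1$ and $b=m-1$, and take $v,V'$ from move 4.

*Degrees $m+2n\le r\le m+2n+b$.* For $0\le k\le b$, obtain $\theta_k$ from $\theta$ by adding $k$ boxes to its second row if $\sigma=1$, or to its second column if $\sigma=-1$. The box $\theta_{k+1}/\theta_k$ has content $\sigma k$.

Let $X_k\subseteq V^{\otimes k}$ be the $\mathfrak g$-submodule generated by $v^{\otimes k}$. On this vector the $e_{ij}$ act by zero and the $s_{ij}$ act by $\sigma$. Since $\Omega(\theta)=0$, it follows that $\Omega$ acts on $X_k$ by $\Omega(\theta_k)$.

We claim there is a nonzero $\mathfrak g$-homomorphism $f_k:X_k\to\nabla_{\theta_k}$. Lemma 6.2.1 provides $f_0$. Given $f_k$ with $k<b$, the map $f_k\otimes1$ is nonzero on $X_{k+1}\subseteq X_k\otimes V$.

For any partition $\lambda$ there is an exact sequence
$$\bigoplus_{\kappa=\lambda-\square}\nabla_\kappa\longrightarrow\nabla_\lambda\otimes V\longrightarrow\bigoplus_{\kappa=\lambda+\square}\nabla_\kappa\longrightarrow0. \tag{6.2}$$
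Indeed, $\nabla$ in degree $r+1$ is the quotient of $\nabla\otimes V$ by the insertions of $\omega$ which involve the last factor. These form a quotient of the module induced from $\nabla$ in degree $r-1$ to $\Sigma_r$. Taking $\lambda$-multiplicity spaces gives (6.2).

Take $\lambda=\theta_k$. If $\kappa$ is obtained by removing a box of content $c$, then
$$\Omega(\theta_{k+1})-\Omega(\kappa)=2(\sigma k+c+\delta-1).$$
The possible contents are $2n$, $1-m$, and, for $k\ge1$, $\sigma(k-1)$. The first two give $2(\sigma k+m-1)$ and $2(\sigma k-2n)$, which are nonzero since $k<b$. The third gives $2(2k+\delta-2)>0$ if $\sigma=1$, and $2(\delta-2k)<0$ if $\sigma=-1$.

So the image of $X_{k+1}$ survives in the last term of (6.2). Distinct addable boxes have distinct contents, so it lands in $\nabla_{\theta_{k+1}}$. This proves the claim.

The $G$-submodule generated by the image of $f_k$ has only weights of norm at most $k$. Also $(\lfloor m/2\rfloor+1,n+1)\notin\theta_k$, since $m\ge4$ in the first case and $n\ge2$ in the second. Hence $\theta_k$ is defective.

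*Degrees $r\ge m+2n+b-1$.* Lemma 6.2.1 applies to $V'$. Let $\theta'$ be the corresponding hook, and put $a=r-(m+2n-2)\ge b+1$. Form $\lambda\vdash r$ by giving $\theta'$ a new first row of length $a$ if $\sigma=1$, or a new first column of length $a$ if $\sigma=-1$.

By Lemmas 4.1.3 and 6.2.1, $\nabla_\lambda^{[a]}$ contains a $G'$-stable line on which $h$ acts by $a$. Let $X$ be the $\mathfrak g$-submodule it generates. It is $G$-stable, since $G_0$ is generated by $G_0'$ and the identity component. As $a$ is the largest eigenvalue of $H$, the PBW theorem shows that $X^{[a]}$ is just this line.

The $r$-eigenspace of $h$ on $\nabla_\lambda$ is $\mathbb S_\lambda V^+$. Its $H$-eigenspace for $a$ is $\mathbb S_{\theta'}(V')^+\ne0$, so it is a nonzero simple $\mathfrak{gl}(V^+)$-module. If it met $X$, it would be contained in $X$, and $h$ would have the eigenvalue $r$ on $X^{[a]}$. This is impossible because $a<r$. Hence $\lambda$ is defective. ∎

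*Proof of Theorem D.* For $r<m+2n$, combine Lemma 6.1.1 with Theorem 4.3.1. For $r\ge m+2n$, apply Proposition 6.3.1. ∎

**Remark 6.3.2.** Lemmas 6.1.1 and 6.2.1 also apply to $OSp(2|2)$ and $OSp(3|2)$. So for these supergroups too, the first failure is in degree $m+2n$.
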